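\documentclass[11pt, oneside]{article}

\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}

\title{Gravitation, Brownian motion and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massive particle falls under constant gravitation and is pushed upwards by a
Brownian particle which reflects from it. Banerjee, Burdzy and Duarte proved
that its velocity and its distance from the Brownian particle converge jointly,
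in total variation, to the product of a Gaussian law and an exponential law. We
give a short proof of this theorem. The density of the process with respect to
ordinary reflected Brownian motion can be written without a stochastic
integral. In this form it displays a symmetry under time reversal, which yields
the stationary distribution. Convergence then follows from Doeblin's argument,
with no estimates of return times. We also give short proofs of the sharp
fluctuation results and the strong laws for the model.
\end{abstract}

\noindent\textbf{Keywords and phrases: }inert drift, reflected Brownian motion,
time reversal, Girsanov transformation, stationary distribution.

\medskip
\noindent\textbf{AMS 2020 subject classifications: }Primary 60J65; secondary
60J55, 60J25.

\section{Introduction}

We consider two particles on a vertical line. The upper one is inert: it has a
velocity, which gravitation decreases at a constant rate $g>0$. The lower one
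is a Brownian motion, reflected downwards whenever it meets the upper one. The
push needed for the reflection is added to the velocity of the upper particle.

Let $S$ and $V$ be the position and velocity of the inert particle, let $X$ be
the position of the Brownian particle, and let $B$ be a standard Brownian
motion with $B_0=0$. The equations of motion are
\begin{equation}\label{eq:motion}
dX_t=dB_t-dL_t,\qquad dV_t=dL_t-g\,dt,\qquad dS_t=V_t\,dt,\qquad S_t\ge X_t.
\end{equation}
Here the collision local time $L$ is continuous and non-decreasing, starts from
$0$, and grows only on the set $\{t:S_t=X_t\}$. We write $H=S-X$ for the gap.
The pair $Z=(V,H)$ takes values in $\HH=\RR\times[0,\infty)$.

Knight \cite{Knight} introduced the model with $g=0$. The case $g>0$ is due to
Banerjee, Burdzy and Duarte \cite{BBD}, whose main theorem identifies the
stationary distribution of $Z$ and shows that the law of $Z_t$ converges to it
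in total variation. Their proof has two parts. For stationarity, they show that
a degenerate submartingale problem is well posed and then apply a theorem of
Kang and Ramanan \cite{KR}. For convergence, they construct renewal times,
bound their tails through a long series of hitting time estimates, and show
with the fluctuation theory of L\'evy processes that these times have a
density.

Gaussian stationary laws for inert drift had appeared in the work of White
\cite{White} and of Bass, Burdzy, Chen and Hairer \cite{BBCH}. The latter paper
constructs diffusions with inert drift in bounded domains by a Girsanov
transformation, and finds their stationary laws by approximating the reflection
with smooth potentials. After \cite{BBD}, exponential rates of convergence were
obtained by Banerjee and Brown \cite{BB} for a model with viscosity, and by
Banerjee, Budhiraja and Estevez \cite{BBE} for a model with $N$ Brownian
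particles. The case $N=1$ of \cite{BBE} is a second proof of the theorem of
\cite{BBD}. There the stationary density is verified through the basic adjoint
relationship, and convergence is derived from a minorization together with
exponential moments of return times to compact sets. We prove the theorem as it
is stated in \cite{BBD}, and we do not recover the rate given in \cite{BBE}.

Our proof rests on one observation. As in \cite{BBCH,BBE}, we remove the drift
of $H$ by a Girsanov transformation. The stochastic integral in the density can
then be evaluated by parts, because $H\,dL=0$. The resulting formula,
\eqref{eq:M} below, shows that the process started from the proposed stationary
law is unchanged if we reverse time and reflect the velocity about $-g$. This
gives stationarity directly, so that neither the submartingale problem nor a
characterization of stationary laws by the generator is needed. Once
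stationarity is known, it supplies the tightness for which return times were
previously used. Only textbook facts are quoted.

Several ingredients are borrowed. The Picard iteration of Section
\ref{sec:construction}, and the idea of deriving a minorization from the
Girsanov transformation, are in \cite{BBE}. Reading a symmetry off a Girsanov
density is the classical way to see that gradient diffusions are reversible,
and reversibility up to a change of sign of the velocity is familiar from
Langevin dynamics (see \cite[Example 3.6]{DP}). That a known invariant
probability can replace recurrence estimates is the principle behind Doob's
theorem; see Kulik and Scheutzow \cite{KuS}. The form of Doeblin's argument
that we use, with a truncated density and a Jordan decomposition, is close to
that of Forr\'e \cite{Forre}, and we include it in full. We have not seen
formula \eqref{eq:M} or Theorem \ref{thm:reversal} stated before for this
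model.

The results are stated in Section \ref{sec:main}. Section
\ref{sec:construction} constructs the process and Section \ref{sec:change}
computes its density. The main theorem is proved in Section
\ref{sec:stationary}. Section \ref{sec:fluct}, which is not needed for that
proof, derives the other two results announced in \cite[Section 2]{BBD}.

\section{Main results}\label{sec:main}

Let $\mu$ be the probability measure on $\HH$ with Lebesgue density
\begin{equation}\label{eq:xi}
\xi(v,h)=\frac{2g}{\sqrt\pi}\,e^{-2gh}\,e^{-(v+g)^2}.
\end{equation}
We write $\PP_z$ for probabilities when $Z_0=z$, and
$P_t(z,A)=\PP_z(Z_t\in A)$. If $Z_0$ has law $\mu$ and is independent of $B$,
we write $\PP_\mu$. Our principal aim is the following result, which is
\cite[Theorem 2.1]{BBD}.

\begin{thm}\label{thm:main}
The measure $\mu$ is stationary for $Z$, and no other probability measure is.
For every $z\in\HH$,
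\[
\lim_{t\to\infty}\ \sup_{A}\,|P_t(z,A)-\mu(A)|=0,
\]
where the supremum is over Borel subsets of $\HH$. The same convergence holds
from every initial distribution.
\end{thm}

Stationarity will come from a stronger property. For $z=(v,h)$, let
\[
z^*=(-2g-v,\,h).
\]

\begin{thm}\label{thm:reversal}
For every $t>0$, the processes $(Z_s)_{0\le s\le t}$ and
$(Z^*_{t-s})_{0\le s\le t}$ have the same law under $\PP_\mu$.
\end{thm}

The remaining two statements are \cite[Theorems 2.2 and 2.3]{BBD}. The first
describes the extreme values of the velocity and the gap.

\begin{thm}\label{thm:fluct}
For every $z\in\HH$, the following hold $\PP_z$-a.s.:
\[
\limsup_{t\to\infty}\frac{V_t}{\sqrt{\log t}}=1,\qquad
\liminf_{t\to\infty}\frac{V_t}{\sqrt{\log t}}=-1,\qquad
\limsup_{t\to\infty}\frac{H_t}{\log t}=\frac1{2g},\qquad
\liminf_{t\to\infty}\frac{H_t}{\log t}=0.
\]
\end{thm}

The second compares both particles with the process $B_t-gt$.

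\begin{thm}\label{thm:strong}
For every initial condition, almost surely,
\begin{align*}
\limsup_{t\to\infty}\frac{X_t-B_t+gt}{\sqrt{\log t}}&=1,&
\liminf_{t\to\infty}\frac{X_t-B_t+gt}{\sqrt{\log t}}&=-1,\\
\limsup_{t\to\infty}\frac{S_t-B_t+gt}{\log t}&=\frac1{2g},&
\liminf_{t\to\infty}\frac{S_t-B_t+gt}{\log t}&=0.
\end{align*}
In particular, $X_t/t\to-g$ and $S_t/t\to-g$ almost surely.
\end{thm}

Throughout, $a^+=\max(a,0)$ and $a\wedge b=\min(a,b)$, and $a_n\sim b_n$ means
that $a_n/b_n\to1$. For a measure $\alpha$ on $\HH$ we put
$\alpha P_t=\int P_t(z,\cdot)\,\alpha(dz)$.

\section{Construction of the process}\label{sec:construction}

The positions $S$ and $X$ are determined by $S_0$ and $Z$, so it is enough to
construct $Z$. If $Z_0=(v,h)$, then \eqref{eq:motion} becomes
\begin{equation}\label{eq:Z}
V_t=v+L_t-gt,\qquad H_t=h-B_t+\int_0^tV_s\,ds+L_t\ge0,\qquad H_t\,dL_t=0.
\end{equation}
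We recall Skorokhod's lemma \cite[Ch.~3, Lemma 6.14]{KS}. If $y$ is continuous
and $y_0\ge0$, then $L_t=\sup_{s\le t}(-y_s)^+$ is the only continuous
non-decreasing function with $L_0=0$, $y+L\ge0$ and $(y+L)\,dL=0$.

\begin{lem}\label{lem:exist}
For each $z\in\HH$ and each continuous path $B$ with $B_0=0$, the system
\eqref{eq:Z} has exactly one solution on every interval $[0,t]$. The solution
is a measurable function of $z$ and $(B_s)_{s\le t}$. When $B$ is a Brownian
motion, $Z$ is a strong Markov process.
\end{lem}

\begin{proof}
By Skorokhod's lemma, \eqref{eq:Z} amounts to the equation $L=\Gamma L$, where
\[
(\Gamma\ell)_t=\sup_{s\le t}\Big(B_s-h-\int_0^s(v+\ell_r-gr)\,dr\Big)^+ .
\]
Since $|(\Gamma\ell)_t-(\Gamma\ell')_t|\le\int_0^t|\ell_r-\ell'_r|\,dr$, the
iterate $\Gamma^n$ has Lipschitz constant at most $t^n/n!$ on $C[0,t]$. Hence
$\Gamma$ has a unique fixed point, $\lim_n\Gamma^n0$, and this has the stated
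measurability. By uniqueness, $Z_{T+\cdot}$ is the solution started from $Z_T$
and driven by $B_{T+\cdot}-B_T$, for any finite time $T$. Thus $Z$ inherits the
strong Markov property from $B$.
\end{proof}

\section{A change of measure}\label{sec:change}

In this section we compare $Z$ with the \emph{free process}, in which the
velocity does not act on the gap. For $z=(v,h)$, let $\QQ_z$ be a probability
under which $H$ is the absolute value of a Brownian motion started from $h$,
and
\begin{equation}\label{eq:free}
L_t=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t\Ind_{\{H_s<\eps\}}\,ds,\qquad
V_t=v+L_t-gt,\qquad Z=(V,H).
\end{equation}
By Tanaka's formula \cite[Ch.~VI, \S1]{RY} and Skorokhod's lemma, there is a
standard Brownian motion $W$ with
\begin{equation}\label{eq:tanaka}
H_t=h+W_t+L_t,\qquad H_t\,dL_t=0,\qquad L_t=\sup_{s\le t}(-W_s-h)^+ .
\end{equation}
Fix $t>0$. We regard $\PP_z$, $\QQ_z$ and the $\sigma$-finite measure
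$\QQ=\int_\HH\QQ_z\,dz$ as laws of the path $(Z_s)_{s\le t}$. Define an
involution $\Theta$ of the path space by $(\Theta Z)_s=Z^*_{t-s}$.

\begin{lem}\label{lem:free}
(i) The measure $\QQ_z(Z_t\in\cdot\,,\ L_t>0)$ is carried by the set of
$z'=(v',h')\in\HH$ with $v'>v-gt$, and on that set it has the Lebesgue density
\[
q_t(z,z')=\frac{2r}{\sqrt{2\pi t^3}}\,e^{-r^2/(2t)},
\qquad r=h+h'+v'-v+gt.
\]

(ii) The measure $\QQ$ is invariant under $\Theta$.
\end{lem}

\begin{proof}
(i) Let $m=\max_{s\le t}(-W_s)$. By the reflection principle
\cite[Ch.~2, Proposition 8.1]{KS}, the pair $(m,m+W_t)$ has density
$2(x+y)(2\pi t^3)^{-1/2}e^{-(x+y)^2/(2t)}$ at $(x,y)\in(0,\infty)^2$. By
\eqref{eq:tanaka}, $\{L_t>0\}=\{m>h\}$, and on this event
$Z_t=(v-gt-h+m,\ m+W_t)$.

(ii) Write $\Phi(v,H)$ for the path $Z$ which \eqref{eq:free} builds from $v$
and $H$. Then $\QQ$ is the image under $\Phi$ of $dv\otimes\Lambda$, where
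$\Lambda$ is the law of reflected Brownian motion started from Lebesgue measure
on $[0,\infty)$. The transition density of that process is
$p_s(h-h')+p_s(h+h')$, where $p_s$ is the centred Gaussian density of variance
$s$. It is symmetric in $h$ and $h'$, so $\Lambda$ is invariant under
$H\mapsto\widehat H$, where $\widehat H_s=H_{t-s}$.

By \eqref{eq:free}, the local time of $\widehat H$ at time $s$ is
$L_t-L_{t-s}$. Moreover,
\[
-2g-V_{t-s}=\widehat v+(L_t-L_{t-s})-gs,\qquad\text{where}\quad
\widehat v=-v-2g-L_t+gt .
\]
Hence $\Theta\Phi(v,H)=\Phi(\widehat v,\widehat H)$. For fixed $H$, the map
$v\mapsto\widehat v$ preserves Lebesgue measure. By Tonelli's theorem,
$(v,H)\mapsto(\widehat v,\widehat H)$ preserves $dv\otimes\Lambda$.
\end{proof}

The next lemma is the key computation. Put
\[
\varphi(v,h)=vh-\tfrac12v^2,\qquad \psi(v,h)=gh-gv-\tfrac12v^2 .
\]

\begin{lem}\label{lem:density}
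For paths on $[0,t]$ we have $d\PP_z=M_t\,d\QQ_z$, where
\begin{equation}\label{eq:M}
M_t=\exp\Big(\varphi(Z_t)-\varphi(Z_0)+\int_0^t\psi(Z_s)\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
We work under $\QQ_z$. As $V$ is continuous and of finite variation, and
$H\,dL=0$,
\[
d\varphi(Z)=V\,dH+(H-V)\,dV=V\,(dW+dL)+(H-V)(dL-g\,ds)=V\,dW-g(H-V)\,ds .
\]
Therefore
\[
M_t=\exp\Big(\int_0^tV_s\,dW_s-\frac12\int_0^tV_s^2\,ds\Big).
\]
Bene\v{s}' criterion \cite[Ch.~3, Corollary 5.16]{KS} says that such an
exponential is a martingale if $V$ is a progressively measurable functional of
$W$ and $|V_s|\le C(1+\max_{r\le s}|W_r|)$ on each bounded time interval, with
$C$ deterministic. This holds here, because \eqref{eq:tanaka} gives
$|V_s|\le|v|+gs+\max_{r\le s}|W_r|$. By Girsanov's theorem,
$B_s=\int_0^sV_r\,dr-W_s$ is a Brownian motion on $[0,t]$ under the probability
$M_t\,d\QQ_z$. With this $B$, equations \eqref{eq:free} and \eqref{eq:tanaka}
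say that $Z$ solves \eqref{eq:Z}. Its law is $\PP_z$ by Lemma \ref{lem:exist}.
\end{proof}

\section{Stationarity and convergence}\label{sec:stationary}

We first obtain the symmetry under time reversal.

\begin{proof}[Proof of Theorem \ref{thm:reversal}]
From the definitions,
\begin{equation}\label{eq:algebra}
\psi(z)=gh-\tfrac12(v+g)^2+\tfrac12g^2=\psi(z^*),\qquad
\varphi(z)+\varphi(z^*)=-2gh-(v+g)^2-g^2 .
\end{equation}
The second identity says that $\xi(z)=c\,e^{\varphi(z)+\varphi(z^*)}$ for a
constant $c$. By Lemma \ref{lem:density}, the density of $\PP_\mu$ with respect
to $\QQ$ is
\[
\xi(Z_0)M_t=c\,\exp\Big(\varphi(Z_0^*)+\varphi(Z_t)+\int_0^t\psi(Z_s)\,ds\Big).
\]
Replacing $Z$ by $\Theta Z$ exchanges the first two terms in the exponent and
leaves the integral unchanged. Since $\QQ$ is invariant under $\Theta$ by Lemma
\ref{lem:free}(ii), so is $\PP_\mu$.
\end{proof}

In particular, $Z_t$ has the law of $Z_0^*$ under $\PP_\mu$. The reflection
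$z\mapsto z^*$ preserves $\mu$, and so
\begin{equation}\label{eq:stationary}
\mu P_t=\mu\qquad\text{for all }t\ge0 .
\end{equation}

\begin{remark}
The density \eqref{eq:xi} does not have to be guessed. Lemma
\ref{lem:free}(ii) holds for the reflection of $v$ about any point, but only
the reflection about $-g$ preserves $\psi$. The weight
$e^{\varphi(z)+\varphi(z^*)}$ is then the one which makes the endpoint terms in
\eqref{eq:M} symmetric. It has product form because the terms $vh$ cancel.
\end{remark}

For convergence we need a minorization on compact sets, and tightness.

\begin{lem}\label{lem:doeblin}
(i) For every compact $K\subset\HH$ there is a non-zero measure $\lambda$ such
that $P_1(z,\cdot)\ge\lambda$ for all $z\in K$.

(ii) For every $z\in\HH$ and $\eps>0$ there are a compact $K\subset\HH$ and a
time $s$ such that $\mu(K^c)\le\eps$, and $P_t(z,K^c)\le\eps$ for all $t\ge s$.
\end{lem}

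\begin{proof}
(i) Choose $R$ with $K\subset[-R,R]\times[0,R]$, and let
$D=[R,R+1]\times[0,1]$. Suppose that $Z_0\in K$ and $Z_1\in D$. Since $V_s+gs$
is non-decreasing, $|V_s|\le R+1+g$ for all $s\in[0,1]$. As $H\ge0$, formula
\eqref{eq:M} then gives $M_1\ge c_1$, where $c_1>0$ depends only on $R$ and
$g$. For $z\in K$ and $z'\in D$ we have $v'>v-g$ and $g\le r\le 3R+2+g$ in
Lemma \ref{lem:free}(i), so $q_1\ge c_2>0$ on $K\times D$. By Lemma
\ref{lem:density}, we may take $\lambda$ to be $c_1c_2$ times Lebesgue measure
on $D$.

(ii) If $L_s=0$, then \eqref{eq:Z} gives $B_s\le h+vs-gs^2/2$. We can therefore
fix $s$ so large that $\PP_z(L_s=0)<\eps/2$. By Lemmas \ref{lem:free}(i) and
\ref{lem:density}, and since $\xi>0$, the measure
$\PP_z(Z_s\in\cdot\,,\ L_s>0)$ has a density $f$ with respect to $\mu$. Choose
$N\ge1$ with $\int(f\wedge N)\,d\mu\ge1-\eps/2$. Then $P_s(z,\cdot)$ is at most
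$N\mu$ plus a measure of mass at most $\eps/2$. By \eqref{eq:stationary},
\[
P_t(z,A)\le N\mu(A)+\eps/2\qquad\text{for all $t\ge s$ and all Borel sets $A$.}
\]
Any compact $K$ with $\mu(K^c)\le\eps/(2N)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Stationarity is \eqref{eq:stationary}. Fix $z$, and let
$P_t(z,\cdot)-\mu=\alpha_t-\beta_t$ be the Jordan decomposition. Thus
$\alpha_t\le P_t(z,\cdot)$ and $\beta_t\le\mu$, and both measures have mass
$d_t=\sup_A|P_t(z,A)-\mu(A)|$. By \eqref{eq:stationary},
\begin{equation}\label{eq:jordan}
P_{t+u}(z,\cdot)-\mu=\alpha_tP_u-\beta_tP_u\qquad(u\ge0),
\end{equation}
so $d_t$ is non-increasing.

Suppose that $d_t\ge2\eps>0$ for all $t$. Take $K$ and $s$ from Lemma
\ref{lem:doeblin}(ii), and then $\lambda$ from Lemma \ref{lem:doeblin}(i). For
$t\ge s$ we have $\alpha_t(K)\ge\eps$ and $\beta_t(K)\ge\eps$. Hence
$\alpha_tP_1$ and $\beta_tP_1$ both dominate $\eps\lambda$. Cancelling this
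common part in \eqref{eq:jordan} gives
\[
d_{t+1}\le d_t-\eps\lambda(\HH)\qquad\text{for all }t\ge s,
\]
which is impossible for a non-negative function. So $d_t\to0$.

Integrating over $z$ and using dominated convergence, we get $\nu P_t\to\mu$ in
total variation for every initial distribution $\nu$. If $\nu$ is stationary,
this forces $\nu=\mu$.
\end{proof}

\section{Fluctuations and strong laws}\label{sec:fluct}

The upper bounds in Theorem \ref{thm:fluct} come from the tails of $\mu$. For
the lower bounds we show that $V$ reaches about $\sqrt{\log t}$ by time $t$.
The parabolic flight which follows produces both a large gap and a large
negative velocity. We begin with a standard consequence of Theorem
\ref{thm:main}.

\begin{lem}\label{lem:ergodic}
Let $E$ be a measurable set of paths which is invariant under the shift
$Z\mapsto Z_{1+\cdot}$. Then $\PP_z(E)=\PP_\mu(E)\in\{0,1\}$ for every $z$.
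Consequently, for every Borel set $G\subset\HH$ and every $z$,
\begin{equation}\label{eq:birkhoff}
\frac1n\sum_{k=1}^n\Ind_G(Z_k)\to\mu(G)\qquad\PP_z\text{-a.s.}
\end{equation}
\end{lem}

\begin{proof}
Let $u(z)=\PP_z(E)$. By the Markov property and Theorem \ref{thm:main},
\[
u(z)=\int u(z')\,P_n(z,dz')\longrightarrow\int u\,d\mu=\PP_\mu(E).
\]
Hence $\PP_\mu(E\mid Z_s,\,s\le n)=u(Z_n)=\PP_\mu(E)$ for all $n$. The left
side tends to $\Ind_E$ a.s., so $\PP_\mu(E)\in\{0,1\}$. The shift is therefore
ergodic under $\PP_\mu$, and Birkhoff's theorem gives the convergence in
\eqref{eq:birkhoff} under $\PP_\mu$. That convergence is an invariant event, so
it also holds under $\PP_z$.
\end{proof}

From now on let $G=\{(v,h):0\le h\le v+g\le1\}$, and note that $\mu(G)>0$. Put
\[
\rho_n=\prod_{k=1}^n\PP\big(B_1\ge2\sqrt k\big).
\]
Since $\log\PP(B_1\ge2\sqrt k)\sim-2k$, we have $\log\rho_n\sim-n^2$.

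\begin{lem}\label{lem:climb}
For every $z\in G$ and every integer $n\ge1$, we have
$\PP_z(\max_{t\le n}V_t\ge n-g)\ge\rho_n$.
\end{lem}

\begin{proof}
Let $U=V+g$ and $Y=U-H$. Then $0\le Y_0\le U_0\le1$, and \eqref{eq:Z} gives
\[
Y_t=Y_0+B_t-\int_0^tU_s\,ds .
\]
Let $\tau_k=\inf\{t\ge0:Y_t\ge k\}$, so that $\tau_0=0$, and fix $k\ge1$. At
any time before $\tau_k$ at which $U>k$, we have $H=U-Y>0$, so $U$ is locally
decreasing. As $U_0\le k$, it follows that $U\le k$ up to time $\tau_k$.

Suppose that $\tau_{k-1}<\infty$, and let
$\Delta=B_{\tau_{k-1}+1/k}-B_{\tau_{k-1}}$. If $\tau_k>\tau_{k-1}+1/k$, then
\[
k>Y_{\tau_{k-1}+1/k}\ge(k-1)+\Delta-1,
\]
and so $\Delta<2$. Given the past up to $\tau_{k-1}$, the event
$\{\tau_k\le\tau_{k-1}+1/k\}$ therefore has probability at least
$\PP(B_{1/k}\ge2)=\PP(B_1\ge2\sqrt k)$. Multiplying these bounds gives
$\PP_z(\tau_n\le n)\ge\rho_n$. Finally, $U_{\tau_n}\ge Y_{\tau_n}\ge n$ on this
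event.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
We will use the almost sure estimate
\begin{equation}\label{eq:modulus}
w(t):=\sup\big\{|B_{t+s}-B_t|:0\le s\le(\log t)^{2/3}\big\}=o(\log t).
\end{equation}
It follows from the Borel--Cantelli lemma, because for each $\eps>0$ the bounds
\[
\PP\Big(\sup_{0\le s\le2(\log n)^{2/3}}|B_{n+s}-B_n|>\eps\log n\Big)
\le2\exp\big(-\eps^2(\log n)^{4/3}/4\big)
\]
are summable in $n$.

\medskip
\emph{Step 1: upper bounds.} For $c>1$, stationarity gives
\[
\PP_\mu\big(|V_n+g|>\sqrt{c\log n}\big)\le2n^{-c},\qquad
\PP_\mu(2gH_n>c\log n)=n^{-c}.
\]
By the Borel--Cantelli lemma, the inequalities
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac{|V_t|}{\sqrt{\log t}}\le1,\qquad
\limsup_{t\to\infty}\frac{H_t}{\log t}\le\frac1{2g}
\end{equation}
hold along the integers $\PP_\mu$-a.s. By Lemma \ref{lem:ergodic}, the same is
true $\PP_z$-a.s. Since $L$ is non-decreasing, \eqref{eq:Z} shows that for
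$n\le t\le n+1$,
\[
V_n-g\le V_t\le V_{n+1}+g,\qquad
H_t\le H_{n+1}+|B_{n+1}-B_t|+\max_{n\le s\le n+1}|V_s| .
\]
Together with \eqref{eq:modulus}, this extends \eqref{eq:upper} to real $t$.

\medskip
\emph{Step 2: large positive velocities.} Let $T_1<T_2<\cdots$ be the positive
integer times at which $Z\in G$. By \eqref{eq:birkhoff}, almost surely they are
all finite and $T_j\sim j/\mu(G)$. Since $H_{T_j}\le1$, we already have
$\liminf H_t/\log t=0$.

Let $m_n=\lceil n/\rho_n\rceil$, and consider the intervals
$[T_{jn},T_{jn}+n]$ for $1\le j\le m_n$. Each of them ends no later than the
next one begins. By the strong Markov property and Lemma \ref{lem:climb}, the
probability that $V<n-g$ throughout all of them is at most
$(1-\rho_n)^{m_n}\le e^{-n}$. So almost surely, for all large $n$, there is a
time $t_n\le T_{nm_n}+n$ with $V_{t_n}\ge n-g$. We have $t_n\to\infty$ because
$V$ is continuous, and $\log t_n\le(1+o(1))n^2$ because
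$\log\rho_n\sim-n^2$. With \eqref{eq:upper}, this gives
\[
a_n:=V_{t_n}\sim\sqrt{\log t_n},
\]
and hence $\limsup V_t/\sqrt{\log t}=1$.

\medskip
\emph{Step 3: the flight after $t_n$.} This step is pathwise. Since $L$ is
non-decreasing, $V_{t_n+s}\ge a_n-gs$. For large $n$ we have
$2a_n/g\le(\log t_n)^{2/3}$, and then \eqref{eq:Z} gives
\begin{equation}\label{eq:flight}
H_{t_n+s}\ge a_ns-\tfrac12gs^2-w(t_n),\qquad 0\le s\le2a_n/g .
\end{equation}
Here $w(t_n)=o(a_n^2)$ by \eqref{eq:modulus}, and $\log(t_n+s)\sim a_n^2$
uniformly in this range of $s$. Taking $s=a_n/g$, we obtain
$\limsup H_t/\log t\ge1/(2g)$.

Now fix $\eps\in(0,1)$. For large $n$, the right side of \eqref{eq:flight} is
positive whenever $\eps a_n/g\le s\le(2-\eps)a_n/g$. The particles do not meet
during this period, so $V$ decreases over it by exactly $(2-2\eps)a_n$. At its
beginning $V\le(1+o(1))a_n$, by \eqref{eq:upper}. At its end, therefore,
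$V\le(-1+2\eps+o(1))a_n$. Letting $\eps\downarrow0$ gives
$\liminf V_t/\sqrt{\log t}\le-1$. In view of \eqref{eq:upper}, the proof is
complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
This deduction is the one in \cite{BBD}. Eliminating $L$ from
\eqref{eq:motion}, we find
\[
X_t-B_t+gt=X_0+V_0-V_t,\qquad S_t-B_t+gt=X_0+V_0-V_t+H_t .
\]
The four limits now follow from Theorem \ref{thm:fluct}, which shows in
particular that $V_t=o(\log t)$. The last assertion follows because
$B_t/t\to0$ a.s.
\end{proof}

\end{document}
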